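\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Abelian extensions with local conditions]
{Counting abelian extensions with infinitely many local conditions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Frei, Loughran and Newton which counts abelian extensions of bounded discriminant subject to infinitely many local conditions, with a power-saving error term. Orthogonality of characters of finite groups takes the place of adelic Poisson summation. The leading constant appears directly as a sum of non-negative terms, so its positivity is immediate. As an application, we recover their dichotomy for the Hasse norm principle.
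\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hasse norm principle}
Let $k$ be a number field. The \emph{Hasse norm principle} holds for a finite extension $K/k$ if every element of $k^*$ which is the norm of an idele of $K$ is the norm of an element of $K^*$. Frei, Loughran and Newton \cite{FLN} studied how often it fails in families of abelian extensions.

Fix a non-trivial finite abelian group $G$. Write $Q$ for the least prime factor of $|G|$ and $G[Q]$ for the $Q$-torsion subgroup. As in \cite{FLN}, a continuous surjection $\varphi:\Gal(\bar k/k)\to G$ is called a \emph{$G$-extension}. We order these by the absolute norm $\Delta(\varphi)$ of the relative discriminant of the field they cut out.

\begin{theorem}[{\cite[Thms.~1.1, 1.4]{FLN}, \cite{FLNc}}]\label{thm:HNP}
If $G/G[Q]$ is cyclic, then the $G$-extensions of $k$ failing the Hasse norm principle have density $0$. Otherwise they have positive lower density.
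\end{theorem}

\subsection{Counting with local conditions}
Behind this lies the main theorem of \cite{FLN}, which is our subject. For every place $v$, take a set $\Lambda_v$ of continuous homomorphisms $\Gal(\bar k_v/k_v)\to G$. We say that $\varphi$ \emph{satisfies} $\Lambda=(\Lambda_v)_v$ if each of its local restrictions $\varphi_v$ lies in $\Lambda_v$. Let $N(k,G,\Lambda,B)$ be the number of $G$-extensions which satisfy $\Lambda$ and have $\Delta(\varphi)\le B$, and put
\[
\alpha=|G|(1-Q^{-1}),\qquad \nu(G)=\frac{|G[Q]|-1}{[k(\mu_Q):k]}.
\]

\begin{theorem}[{\cite[Thm.~1.7]{FLN}}]\label{thm:main}
Suppose that, for all but finitely many $v$,
\begin{equation}\label{eq:cond}
\parbox{0.8\linewidth}{every homomorphism under which the image of inertia has order $1$ or $Q$ belongs to $\Lambda_v$.}
\end{equation}
If at least one $G$-extension of $k$ satisfies $\Lambda$, then
\[
N(k,G,\Lambda,B)=B^{1/\alpha}P(\log B)+O(B^{1/\alpha-\gamma}),\qquad B\to\infty,
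\]
where $\gamma>0$ and $P$ is a real polynomial of degree $\nu(G)-1$ whose leading coefficient is positive.
\end{theorem}

We prove this from class field theory, the convexity bound for Hecke $L$-functions and a Tauberian theorem. All three are also used in \cite{FLN}. No earlier result on counting number fields is assumed.

\subsection{Proof strategy}
\subsubsection*{Earlier work}
The asymptotic formula without local conditions is due to Wright \cite{Wri}. The proof of Theorem~\ref{thm:main} in \cite{FLN} sets up Poisson summation on a group of idelic homomorphisms, and continues the resulting infinite dual sum by means of roots of quotients of Dedekind zeta functions. The leading constant is then an infinite signed sum. Proving it positive takes a truncation, two more Poisson summations and a twisting construction.

Alberts and O'Dorney \cite{AO} streamlined the Poisson method and extended it to Galois modules, and Alberts \cite{Alb} used it to obtain explicit power savings. The counting theorem of \cite{AO} requires almost all $\Lambda_v$ to be stable under unramified twists, which \eqref{eq:cond} does not imply. Koymans and Rome \cite{KR} reproved and strengthened Theorem~\ref{thm:HNP} by grouping extensions according to their reduction modulo $G[Q]$. Their argument takes the counting theorems of Wright and Wood \cite{Woo} as input and gives no error term. Fibrations of this kind also appear in \cite{ALWW} and \cite{Tav}, and Loughran and Santens \cite{LS} predict in general that the leading constant is a sum over fibres.

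\subsubsection*{The present proof}
We use the fibration of Koymans and Rome, but apply it to the Dirichlet series. Fix the reduction $\eta$ of $\varphi$ modulo $G[Q]$. By \eqref{eq:cond}, the local conditions on $\varphi$ then hold automatically outside a finite set of places $T$ depending on $\eta$. So the series of a fibre is an \emph{average} of finitely many Euler products, and the convexity bound lets us sum over the fibres. Moreover, because $G[Q]$ has prime exponent, exactly one product in each average has a pole of maximal order, and its coefficient is non-negative. There is thus no cancellation to rule out.

Several ingredients are borrowed. Orthogonality on $S$-units comes from \cite[\S3]{Wri} and \cite[\S2]{Woo}. The use of integral powers of $L$-functions is as in \cite{Alb}, and a version of our criterion for a pole of maximal order occurs in \cite[\S3]{FLNc}. The simplification comes from applying orthogonality to $G[Q]$ alone, with a set of places that varies with the fibre.

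\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls the standard tools. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:HNP} we make the leading constant explicit and deduce Theorem~\ref{thm:HNP}.

\subsection{Notation and conventions}
We write $G$ multiplicatively, and all homomorphisms are continuous. At a finite place $v$ we have the ring of integers $\OO_v$, a uniformiser $\pi_v$ and the residue cardinality $q_v$. The idele group of $k$ is $\Adele^*$. Put $k_0=k(\mu_Q)$, viewed inside $\CC$, and $d=[k_0:k]$. Since $d\mid Q-1$, the number $\nu(H)=(|H[Q]|-1)/d$ is an integer for each subgroup $H\subseteq G$.

Fix a finite set $S$ of places containing the archimedean places, the places dividing $|G|$ and those where \eqref{eq:cond} fails, and such that the ring $\OO_S$ of $S$-integers has class number one. The letter $T$ denotes a finite set of places containing $S$, and
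\[
n_T=\prod_{v\in T\smallsetminus S}q_v.
\]
Fix $0<\eps\le 1/4$ so small that
\[
\theta:=(1+1/\alpha)(1-\eps)-|G|\eps>1.
\]
Implied constants, and the constant $C$, which may change from line to line, never depend on $T$, $\eta$, $x$, $v$ or $s$. We call a function of $s$ \emph{moderate} if it extends holomorphically to $\re s>1-\eps$ and is $O((1+|s|)^C)$ there.

\section{Preliminaries}\label{sec:prelim}

\subsection{Class field theory}
Let $G'$ be a subquotient of $G$. We identify homomorphisms $\Gal(\bar k/k)\to G'$ with homomorphisms $\varphi:\Adele^*/k^*\to G'$. Then $\varphi_v$ is the restriction to $k_v^*$, and the image of inertia is $\varphi_v(\OO_v^*)$. For $v\notin S$ this image is cyclic, being a quotient of the multiplicative group of the residue field. In particular $|\Hom(k_v^*,G')|\le C$ for all $v$.

As $\OO_T$ has class number one, we have $\Adele^*/k^*=(\prod_{v\in T}k_v^*\times\prod_{v\notin T}\OO_v^*)/\OO_T^*$. Hence restriction identifies the homomorphisms $\varphi$ with the families
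\begin{equation}\label{eq:family}
(\chi_v)_v\in\prod_{v\in T}\Hom(k_v^*,G')\times\bigoplus_{v\notin T}\Hom(\OO_v^*,G')
\end{equation}
such that
\begin{equation}\label{eq:units}
\prod_v\chi_v(u)=1\quad\text{for all }u\in\OO_T^*.
\end{equation}

\subsection{The discriminant}
For a finite place $v$ and $\chi:k_v^*\to G$, set
\[
h(\chi)=\prod_{\psi:G\to\CC^*}\mathrm{N}\mathfrak f(\psi\circ\chi)^{1/\alpha}\ge1,
\]
where $\mathrm{N}\mathfrak f$ is the norm of the conductor. This depends only on $\chi|_{\OO_v^*}$. Set $h(\chi)=1$ at archimedean places, and $h(\varphi)=\prod_v h(\varphi_v)$. By the conductor--discriminant formula, $h(\varphi)=\Delta(\varphi)^{1/\alpha}$ for every $G$-extension $\varphi$.

Let $v\notin S$ and $e=|\chi(\OO_v^*)|$. Then $\psi\circ\chi$ is ramified for exactly $|G|(1-1/e)$ characters $\psi$, and its ramification is tame. If $e\nmid Q$ then $e>Q$, so this integer is at least $\alpha+1$. Thus
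\begin{equation}\label{eq:height}
h(\chi)=1\text{ if }e=1,\quad h(\chi)=q_v\text{ if }e=Q,\quad h(\chi)\ge q_v^{1+1/\alpha}\text{ otherwise}.
\end{equation}

\subsection{Analytic tools}\label{sec:tools}
\subsubsection*{The convexity bound}
Let $\rho$ be a primitive Hecke character of $k_0$ of finite order. Then $L(s,\rho)$ is entire if $\rho\ne1$, while $L(s,1)=\zeta_{k_0}(s)$ has only a simple pole at $s=1$, with positive residue. Uniformly in $\rho$, we have \cite[Thms.~4, 5]{Rad}
\begin{equation}\label{eq:convexity}
(s-1)L(s,\rho)\ll \mathrm{N}\mathfrak f(\rho)^{\eps}(1+|s|)^C,\qquad \re s\ge1-\eps.
\end{equation}

\subsubsection*{The Tauberian theorem}
Let $1\le\lambda_1<\lambda_2<\cdots$ tend to infinity, let $b_n\ge0$, and suppose that $F(s)=\sum_n b_n\lambda_n^{-s}$ converges for $\re s>1$. Suppose also that, for some integer $\nu\ge1$, the function $(s-1)^\nu F(s)$ is moderate, with value $c>0$ at $s=1$. Then
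\[
\sum_{\lambda_n\le Y}b_n=YP_0(\log Y)+O(Y^{1-\delta})
\]
for some $\delta>0$ and a real polynomial $P_0(t)$ with leading term $ct^{\nu-1}/(\nu-1)!$. This goes back to Landau. See \cite[Thm.~A.1]{CLT}, and \cite[Thm.~B]{PTZ} for a proof with a corrected value of $\delta$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Assume that $\Lambda$ satisfies \eqref{eq:cond} outside $S$. Surjectivity will be handled by induction, so we work with an arbitrary subgroup $H\subseteq G$. Put $A=H[Q]$, which may be trivial.

\subsection{Euler products}
Let $X_T$ be the character group of the finite group $\Hom(\OO_T^*,A)$. For $x\in X_T$ and $\re s>1$, define
\[
E_T(x;s)=\prod_{v\notin T}\bigl(1+a_v(x)q_v^{-s}\bigr),\qquad
a_v(x)=\sum_{1\ne\chi\in\Hom(\OO_v^*,A)}x(\chi|_{\OO_T^*}).
\]

\begin{lemma}\label{lem:euler}
The function $E_T^*(x;s)=(s-1)^{\nu(H)}E_T(x;s)$ extends holomorphically to $\re s>1-\eps$, where
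\[
E_T^*(x;s)\ll C^{|T|}n_T^{|G|\eps}(1+|s|)^C.
\]
Moreover $E_T^*(1;1)>0$, and $E_T^*(x;1)=0$ for all $x\ne1$.
\end{lemma}

\begin{proof}
Identify $A$ with $\mu_Q^\beta$. Then $X_T=(\OO_T^*/\OO_T^{*Q})^\beta$, with $x(\chi)=\prod_i\chi_i(x_i)$. For $m\in\FF_Q^\beta$ put $x^m=\prod_ix_i^{m_i}$. By Artin reciprocity, the $Q$th power residue symbol
\[
\rho_m(w)=\left(\frac{x^m}{w}\right)_Q,\qquad w\text{ a prime of $k_0$ not above }T,
\]
defines a primitive Hecke character of $k_0$, with class field $k_0(\sqrt[Q]{x^m})$. It is unramified outside $T$ and at most tamely ramified outside $S$. Its conductor exponents above $S$ are bounded, since each $k_{0,w}^*/k_{0,w}^{*Q}$ is finite. Hence $\mathrm{N}\mathfrak f(\rho_m)\ll n_T^d$.

The action on $\mu_Q$ makes $\Gal(k_0/k)$ a subgroup of $\FF_Q^*$. Since the $x_i$ come from $k$, we have $\rho_m(\tau w)=\rho_{\tau m}(w)$ for $\tau$ in this subgroup. It acts freely on $\FF_Q^\beta\smallsetminus\{0\}$, so a set $M$ of orbit representatives has $\nu(H)$ elements.

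Let $v\notin T$. If $q_v\not\equiv1\bmod Q$, then $a_v(x)=0$, and $q_w\ge q_v^2$ for all $w\mid v$. If $q_v\equiv1\bmod Q$, then $v$ splits completely in $k_0$. The residue symbol at any one prime $w_0\mid v$ then generates the group $\Hom(\OO_v^*,\mu_Q)$ of order $Q$, so
\[
a_v(x)=\sum_{m\ne0}\rho_m(w_0)=\sum_{m\in M}\sum_{w\mid v}\rho_m(w).
\]
In either case, for $\re s\ge3/4$,
\[
R_v(s):=\bigl(1+a_v(x)q_v^{-s}\bigr)\prod_{m\in M}\prod_{w\mid v}\bigl(1-\rho_m(w)q_w^{-s}\bigr)=1+O(q_v^{-3/2}).
\]
For finite $v\in T$, define $R_v$ in the same way without the first factor; then $R_v(s)\ll1$. Thus $R=\prod_vR_v$ is holomorphic and $O(C^{|T|})$ on $\re s>3/4$, and
\begin{equation}\label{eq:factor}
E_T^*(x;s)=R(s)\prod_{m\in M}(s-1)L(s,\rho_m).
\end{equation}
The continuation and the bound follow from \eqref{eq:convexity}, as $d\,\nu(H)\le|G|$.

If $x=1$, then every $L(s,\rho_m)$ is $\zeta_{k_0}(s)$ and every $R_v(1)$ is positive, so $E_T^*(1;1)>0$. Conversely, suppose that $E_T^*(x;1)\ne0$. Then for each $m\in M$ we have $\rho_m=1$, so $x^m$ is a $Q$th power in $k_0$. Taking norms and using $Q\nmid d$, we see that it is a $Q$th power in $k$, hence in $\OO_T^*$. As $M$ spans $\FF_Q^\beta$, this gives $x=1$.
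\end{proof}

\subsection{A single fibre}
Let $\eta:\Adele^*/k^*\to H/A$ be a surjective homomorphism, and let $T=T(\eta)$ consist of $S$ and the places where $\eta$ ramifies. Let $\Lambda_v(\eta)$ be the set of $\chi\in\Lambda_v$ which take values in $H$ and reduce to $\eta_v$ modulo $A$. Define
\[
Z_\eta(s)=\sum_\varphi h(\varphi)^{-s},
\]
where $\varphi:\Adele^*/k^*\to H$ runs over the lifts of $\eta$ which satisfy $\Lambda$. These need not be surjective, and there may be none.

If $(\chi_v)\in\prod_{v\in T}\Lambda_v(\eta)$ and $u\in\OO_T^*$, then $\chi_T(u):=\prod_{v\in T}\chi_v(u)$ reduces modulo $A$ to $\prod_{v\in T}\eta_v(u)=\eta(u)=1$. Thus $\chi_T\in\Hom(\OO_T^*,A)$, and for $x\in X_T$ we may form the finite sum
\[
W_\eta(x;s)=\sum_{(\chi_v)\in\prod_{v\in T}\Lambda_v(\eta)}x(\chi_T)\prod_{v\in T}h(\chi_v)^{-s}.
\]

\begin{lemma}\label{lem:fibre}
The function $(s-1)^{\nu(H)}Z_\eta(s)$ extends holomorphically to $\re s>1-\eps$, where it is $O(C^{|T|}n_T^{-\theta}(1+|s|)^C)$. Its value at $s=1$ is
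\begin{equation}\label{eq:c}
c_\eta=\frac{W_\eta(1;1)E_T^*(1;1)}{|X_T|}\ge0,
\end{equation}
and $c_\eta>0$ if all the sets $\Lambda_v(\eta)$ are non-empty.
\end{lemma}

\begin{proof}
The lifts of $\eta$ which satisfy $\Lambda$ correspond to the families \eqref{eq:family} obeying \eqref{eq:units} such that
\[
\chi_v\in\Lambda_v(\eta)\text{ for }v\in T,\qquad \chi_v\in\Hom(\OO_v^*,A)\text{ for }v\notin T.
\]
Indeed, for $v\notin T$ the image of inertia under a lift is a cyclic subgroup of $A$, so the condition $\Lambda_v$ holds automatically by \eqref{eq:cond}. For any family with the displayed properties, the left-hand side of \eqref{eq:units} defines an element of $\Hom(\OO_T^*,A)$. We detect its triviality by averaging over $X_T$. With \eqref{eq:height}, this gives
\begin{equation}\label{eq:average}
Z_\eta(s)=\frac1{|X_T|}\sum_{x\in X_T}W_\eta(x;s)E_T(x;s),\qquad\re s>1,
\end{equation}
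all sums being absolutely convergent.

If $v\in T\smallsetminus S$ and $\chi_v\in\Lambda_v(\eta)$, then $\chi_v(\OO_v^*)\not\subseteq A$ because $\eta$ ramifies at $v$. So $h(\chi_v)\ge q_v^{1+1/\alpha}$ by \eqref{eq:height}, and therefore
\[
|W_\eta(x;s)|\le C^{|T|}n_T^{-(1+1/\alpha)(1-\eps)},\qquad \re s>1-\eps.
\]
Now apply Lemma~\ref{lem:euler} to each term of \eqref{eq:average}. For the sign of $c_\eta$, note that every term of $W_\eta(1;1)$ is positive.
\end{proof}

\subsection{Summing over the fibres}
Let $D_H(s)=\sum_\varphi h(\varphi)^{-s}$, where $\varphi$ runs over the surjections $\Adele^*/k^*\to H$ which satisfy $\Lambda$.

\begin{proposition}\label{prop:sum}
The series $D_H(s)$ converges for $\re s>1$, and $(s-1)^{\nu(H)}D_H(s)$ is moderate. Its value at $s=1$ is the convergent sum $\sum_\eta c_\eta$, taken over all surjections $\eta:\Adele^*/k^*\to H/A$.
\end{proposition}

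\begin{proof}
By \eqref{eq:family}, at most $C^{|T|}$ homomorphisms $\eta$ have $T(\eta)=T$. Since $\theta>1$,
\[
\sum_{T\supseteq S}C^{|T|}n_T^{-\theta}=C^{|S|}\prod_{v\notin S}\bigl(1+Cq_v^{-\theta}\bigr)<\infty.
\]
Hence Lemma~\ref{lem:fibre} shows that $Z(s)=\sum_\eta Z_\eta(s)$ converges for $\re s>1$, and that $(s-1)^{\nu(H)}Z(s)$ is moderate with value $\sum_\eta c_\eta$ at $s=1$. Grouping the homomorphisms counted by $Z$ according to their image $J$, we find that
\[
Z(s)=D_H(s)+\sum_{J\subsetneq H,\ JA=H}D_J(s).
\]
No $J$ in this sum contains $A$, so $\nu(J)<\nu(H)$. By induction on $|H|$, each $(s-1)^{\nu(H)}D_J(s)$ is moderate and vanishes at $s=1$. The result follows.
\end{proof}

\subsection{Completion of the proof}
Take $H=G$. If a $G$-extension $\varphi$ satisfies $\Lambda$, then its reduction $\eta_0$ modulo $A$ is surjective, and $\varphi_v\in\Lambda_v(\eta_0)$ for all $v$. Hence
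\[
c(\Lambda):=\sum_\eta c_\eta\ge c_{\eta_0}>0.
\]
By Proposition~\ref{prop:sum}, the Tauberian theorem applies to $D_G(s)=\sum_\varphi\Delta(\varphi)^{-s/\alpha}$. Taking $Y=B^{1/\alpha}$ gives Theorem~\ref{thm:main}, where $P$ has leading coefficient
\begin{equation}\label{eq:leading}
\frac{c(\Lambda)}{\alpha^{\nu(G)-1}(\nu(G)-1)!}.
\end{equation}
This completes the proof. \qed

\section{The Hasse norm principle}\label{sec:HNP}

From now on $H=G$ and $A=G[Q]$, and we write $c_\eta(\Lambda)$ for $c_\eta$.

\subsection{The leading constant}
Define the local masses
\[
m_v(\eta)=\frac1{|A|}\sum_{\chi\in\Lambda_v(\eta)}h(\chi)^{-1}.
\]
For $v\notin T(\eta)$, a lift of $\eta_v$ is given by an element of $\Hom(\OO_v^*,A)$ and one of $|A|$ possible values at $\pi_v$. So $m_v(\eta)=1+a_v(1)/q_v$ for such $v$. Dirichlet's unit theorem gives $|X_T|=|A|^{|T|-1}|\Hom(\mu(k),A)|$, where $\mu(k)$ is the group of roots of unity of $k$. Thus \eqref{eq:factor} and \eqref{eq:c} yield
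\begin{equation}\label{eq:product}
c_\eta(\Lambda)=\frac{|A|\,(\operatorname{res}_{s=1}\zeta_{k_0}(s))^{\nu(G)}}{|\Hom(\mu(k),A)|}
\prod_v\Bigl(m_v(\eta)\prod_{w\mid v,\ w\nmid\infty}(1-q_w^{-1})^{\nu(G)}\Bigr),
\end{equation}
where $w$ runs over places of $k_0$. This expression does not involve $S$. For $k=\QQ$ and $|G|=2$ with no local conditions, it is the familiar constant $6/\pi^2$.

\subsection{Proof of Theorem \ref{thm:HNP}}
The deduction follows the lines of \cite{KR}, with \eqref{eq:product} in place of Wood's theorem. We use Tate's criterion \cite[\S11.4]{Tat}, together with the natural isomorphism $\mathrm H_2(G,\ZZ)\cong\wedge^2G$ \cite[Thm.~V.6.4]{Bro}. It says that a $G$-extension $\varphi$ satisfies the Hasse norm principle if and only if the images of the groups $\wedge^2\varphi_v(k_v^*)$ generate $\wedge^2G$. We also need the following classical construction, in the style of Scholz and Reichardt.

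\begin{lemma}\label{lem:cyclic}
Some $G$-extension of $k$ has only cyclic decomposition groups.
\end{lemma}

\begin{proof}
Write $G$ as a product of cyclic groups of orders $e_1,\dots,e_l$. Choose in turn distinct primes $p_1,\dots,p_l$, unramified in $k$, such that $p_i$ splits completely in the field generated over $\QQ$ by $\mu_{|G|}$ and by $\mu_{p_j}$ and $p_j^{1/|G|}$ for all $j<i$. Let $K_i\subseteq\QQ(\mu_{p_i})$ be the subfield of degree $e_i$. Then $p_i$ splits completely in $K_j$ whenever $i\ne j$. So $K=K_1\cdots K_l$ has Galois group $G$ over $\QQ$, with cyclic decomposition groups. No prime ramifies in $K\cap k$, so $K\cap k=\QQ$, and $Kk/k$ is as required.
\end{proof}

Suppose first that $G/A$ is not cyclic. Let $\Lambda_v$ consist of the $\chi$ whose image in $G/A$ is cyclic. Then \eqref{eq:cond} holds. By Lemma~\ref{lem:cyclic} and Theorem~\ref{thm:main}, the $G$-extensions satisfying $\Lambda$ have positive density. For such $\varphi$, every $\wedge^2\varphi_v(k_v^*)$ has trivial image in the non-trivial quotient $\wedge^2(G/A)$ of $\wedge^2G$. So the principle fails.

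Now suppose that $G/A$ is cyclic. Then $\wedge^2G$ is generated by the elements $a\wedge b$ with $1\ne a\in A$ and $b\in G$. It therefore suffices to fix such a pair and show that the $G$-extensions with no decomposition group containing $\{a,b\}$ have density $0$. For a finite set $U$ of places, let $\Lambda^U$ impose the condition $\{a,b\}\not\subseteq\chi(k_v^*)$ at $v\in U$, and no condition elsewhere. By \eqref{eq:leading}, the upper density in question is at most $c(\Lambda^U)/c(\Lambda^\emptyset)$. (This bound is trivial if no $G$-extension satisfies $\Lambda^U$.)

Fix $\eta$. Let $V$ be the set of finite places $v\nmid|G|$, unramified in $\eta$, with $q_v\equiv1\bmod Q$ and $\eta_v(\pi_v)=bA$. Since $\eta$ is surjective and $d$ is coprime to $|G|$, Chebotarev's theorem gives $\sum_{v\in V}1/q_v=\infty$. For $v\in V$, there is a lift $\chi$ of $\eta_v$ with $\chi(\OO_v^*)=\langle a\rangle$ and $\chi(\pi_v)=b$. Excluding it lowers the unrestricted mass, which is at most $|A|$, by $1/(|A|q_v)$. So \eqref{eq:product} gives
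\[
0\le c_\eta(\Lambda^U)\le c_\eta(\Lambda^\emptyset)\prod_{v\in U\cap V}\Bigl(1-\frac1{|A|^2q_v}\Bigr),
\]
and the product tends to $0$ as $U$ exhausts the places of $k$. As $\sum_\eta c_\eta(\Lambda^\emptyset)$ is finite, dominated convergence shows that $c(\Lambda^U)\to0$. \qed

\end{document}
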